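\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{req}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\kup}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}

\begin{document}
\title[Direct factors of web-modules]{Direct factors of web-modules over Khovanov--Kuperberg algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the direct factors of $\mathfrak{sl}_3$ web-modules over an arbitrary field. Whenever the indecomposable module attached to a non-elliptic web $u$ is a direct factor of a web-module, the whole web-module of $u$ is a direct factor too. The multiplicities are ranks of integer matrices built from combinatorial data called foldings. They yield an integer $N(w)$ which vanishes in the ground field exactly when the module of the non-elliptic web $w$ is indecomposable. Robert's criterion by the Kuperberg bracket remains true when the characteristic is exponentially large in the length of the boundary. It fails in every characteristic $p>0$, already for a boundary of length $O(\log p)$.
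\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Khovanov--Kuperberg algebras $K^\epsilon$ of \cite{MPT,R1} extend $\mathfrak{sl}_3$-homology to tangles. Every web $w$ with boundary $\epsilon$ gives a projective module $P_w$. In characteristic zero the indecomposable projective modules categorify the dual canonical basis \cite{MPT}, which differs from the basis of non-elliptic webs \cite{KK}. Robert \cite{R2} proved two facts over $\QQ$: the module $P_w$ is indecomposable if and only if $\kup{\bar ww}$ is monic of degree $l(\epsilon)$, and a decomposable web-module has another web-module as a direct factor. His idempotents have denominators, as already happens in the smallest example \cite{MN}.

We treat all fields and all direct factors. The second fact holds over any field, and in a stronger form: \emph{every} indecomposable factor extends to the corresponding web-module. The first fact is the characteristic zero case of a combinatorial criterion valid over any field. We also find, up to a constant in the exponent, the characteristic above which the bracket alone decides. The precise statements are theorems \ref{thm:main}, \ref{thm:size} and \ref{thm:two}.

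Computing multiplicities as ranks of intersection forms is a standard method \cite{JMW}, and $K^\epsilon$ is known to be graded cellular \cite{T}. The new ingredient is a rigidity property of single foams (proposition \ref{prop:rigid}). Exponentially large bad primes were found for Schubert varieties by Williamson \cite{W}, see also \cite{BT}. In characteristic zero, webs have recently been used to produce exponentially large Kazhdan--Lusztig $\mu$-coefficients \cite{GLTV}. Our examples are independent of these works.

\section{The Khovanov--Kuperberg algebras}

\subsection{Webs}
We draw $\epsilon$-webs \cite{Ku} in a disc and write $l=l(\epsilon)$ for the number of boundary points. These points cut the circle into \emph{boundary intervals}. A component of the complement of a web is a \emph{region}. It is \emph{outer} if it meets the circle, and a \emph{face} otherwise. A web is \emph{non-elliptic} if it has no vertexless circle, no digon and no square. The \emph{dual complex} $D(w)$ has a vertex for each region, an edge for each edge, and a triangle for each trivalent vertex of $w$.

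Gluing $w$ to the mirror image of $v$ gives a closed web $\bar vw$. The Kuperberg bracket $\kup{\cdot}$ counts a circle as $[3]$, a digon as $[2]$ times a strand, and a square as the sum of its two reductions. A \emph{colouring} is a map from the edges to $\{-1,0,1\}$ which takes three different values around each trivalent vertex. The number of colourings of a closed web is its bracket at $q=1$, since both obey the same relations.

Label the regions by $\ZZ/3$, so that a fixed boundary interval has label $0$ and the label increases by $1$ from the right of an edge to its left. The \emph{type} of an edge is the label on its right. The three edges at a vertex have different types.

\subsection{Foams}
We use Khovanov's foams over $\ZZ$ \cite{Kh}. The labelling of regions extends to the complement of a foam. So each facet has a type, the three types occur along each singular curve, and they determine the cyclic order of the facets there. Changing the sign of all types if necessary, we take this order to be $0,1,2$. By a \emph{pre-foam} we always mean an abstract foam, not necessarily embeddable, whose facets carry types in this way.

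Let $\Sigma$ be a closed pre-foam. Write $g_F$ and $\delta_F$ for the genus and the number of dots of a facet $F$, and $F_j(C)$ for the facet of type $j$ along a singular circle $C$. Take a variable $x_F$ for each facet and set
\[
\Delta(x,y,z)=(x-y)(y-z)(z-x),\qquad \Delta_C=\Delta(x_{F_0(C)},x_{F_1(C)},x_{F_2(C)}).
\]
After surgery around each singular circle, Khovanov's evaluation reads
\begin{equation}\label{eq:eval}
\F(\Sigma)=\tau\Big(\prod_F x_F^{\delta_F}(-3x_F^2)^{g_F}\prod_C\Delta_C\Big).
\end{equation}
Here $\tau$ applies, in each variable, the linear form which sends $x^2$ to $-1$ and all other powers to $0$.

For a closed web $\Gamma$, the group $\F(\Gamma)$ is spanned by the foams bounding $\Gamma$, modulo the kernel of the gluing pairing. Khovanov lifts the circle, digon and square relations to direct sum decompositions over $\ZZ$. The inclusions are dotted cups, dotted digon moves and square moves, and the projections are also given by foams. Hence $\F(\Gamma)$ has a basis of foams, its graded rank is $\kup\Gamma$, and the pairing is unimodular. We put $\Hom(v,w)=\F(\bar vw)$, graded so that identities have degree $0$. Its graded rank is $q^l\kup{\bar vw}$.

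\subsection{Web-modules and red graphs}
Let $\Bbbk$ be a field. The algebra $K^\epsilon$ is the sum of the $\Hom(u,v)\otimes\Bbbk$ over all non-elliptic $\epsilon$-webs $u$ and $v$. Each $\epsilon$-web $w$ defines a graded projective \emph{web-module} $P_w$, and the morphisms from $P_v$ to $P_w$ are identified with $\Hom(v,w)\otimes\Bbbk$. Grading shifts are written $\{d\}$.

\begin{dfn}[Robert \cite{R2}]
Let $w$ be non-elliptic, and let $2m_f$ be the number of sides of a face $f$. A \emph{red graph} is a non-empty induced subgraph $G$ of $D(w)$ which contains no triangle and whose vertices are faces. Its \emph{level} is
\[
I(G)=\#E(G)-\sum_{f\in V(G)}(m_f-2).
\]
It is \emph{exact} if it has an orientation in which every $f$ has $m_f-2$ outgoing edges. Such orientations are called \emph{fitting}, and $\lambda_G$ is their number. It is \emph{nice} if $\deg_G f\geq m_f-1$ for all $f$, that is, if at most two triangles at $f$ contain no other vertex of $G$.
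\end{dfn}

\begin{thm}[Robert \cite{R2}]\label{thm:robert}
Let $w$ be a non-elliptic $\epsilon$-web.
\begin{enumerate}[(a)]
\item If $\kup{\bar ww}$ is not monic of degree $l$, then $w$ has an exact red graph.
\item For each exact red graph $G$ there are a web $w_G$ with fewer vertices than $w$ and a foam $i_G\colon w_G\to w$ of degree $0$, whose mirror image $p_G$ satisfies $p_Gi_G=\pm\lambda_G\,\id$.
\end{enumerate}
\end{thm}

The foam $p_G$ unzips the edges dual to $E(G)$, and then removes the circles, digons and squares into which the faces of $G$ have been turned.

We shall see in proposition \ref{prop:simples} that, for $u$ non-elliptic, $P_u$ has a distinguished indecomposable factor $Q_u$, and that every graded indecomposable projective module is a shift of exactly one $Q_u$. In definition \ref{dfn:N} we attach to non-elliptic webs explicit integer matrices $M_d(w,u)$ and an integer $N(w)\geq0$, which do not depend on $\Bbbk$.

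\begin{thm}\label{thm:main}
Let $\Bbbk$ be any field, $w$ an $\epsilon$-web and $u$ a non-elliptic $\epsilon$-web.
\begin{enumerate}[(1)]
\item If $Q_u\{d\}$ is a direct factor of $P_w$, then so is $P_u\{d\}$.
\item If $w$ is non-elliptic, the multiplicity of $Q_u\{d\}$ in $P_w$ is the rank of $M_d(w,u)$ over $\Bbbk$.
\item The module $P_w$ is indecomposable if and only if $w$ is non-elliptic and $N(w)=0$ in $\Bbbk$. Otherwise it has an indecomposable web-module as a proper direct factor, up to a shift.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:size}
For a non-elliptic web $w$, we have $N(w)=0$ if $\kup{\bar ww}$ is monic of degree $l$, and $1\leq N(w)\leq2^{l/4-2}$ otherwise. Every integer $N\geq2$ equals $N(w)$ for some non-elliptic web with $l\leq20\log_2N+8$.
\end{thm}

Consider the webs with at most $l$ boundary points. By these two theorems, the criterion by the bracket holds for all of them in characteristic $p>2^{l/4-2}$, and it fails for one of them in \emph{every} prime characteristic $p\leq2^{(l-8)/20}$.

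One might hope to repair it by asking for an exact red graph with $\lambda_G\neq0$ in $\Bbbk$. This does not work.

\begin{thm}\label{thm:two}
There is a non-elliptic web $w$ such that no red graph has positive level and $\lambda_G$ is even for every exact red graph $G$, but $P_w$ is decomposable over every field.
\end{thm}

The proof of theorem \ref{thm:main} does not use theorem \ref{thm:robert}.

\section{Foldings}

\subsection{Definitions}
Let $w$ and $u$ be non-elliptic $\epsilon$-webs.

\begin{dfn}
A \emph{folding} $\mu$ of $w$ is a set of disjoint pairs of trivalent vertices, each made of a source and a sink. For each pair, delete its two vertices and join the two half-edges of each type. This gives an abstract graph $w_\mu$. Its edges and its vertexless circles are chains of edges of $w$, which we call \emph{strands}. The folding is \emph{onto $u$} if $w_\mu$, without its circles, is isomorphic to $u$ by a map respecting boundary points, types and orientations. Such an isomorphism is unique.

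A \emph{dotted folding} is a folding with a map $\delta$ from the circles of $w_\mu$ to $\{0,1,2\}$. Its \emph{degree} is $3\#\mu-2\#\{\text{circles}\}+2\sum\delta$.
\end{dfn}

Let $\mu$ and $\nu$ be foldings onto $u$. Lying on a common strand of $w_\mu$ or of $w_\nu$ generates an equivalence relation on the edges of $w$. A class is \emph{free} if all its strands are circles. It is \emph{bound} if its other strands are exactly the two copies of one edge of $u$. The foldings are \emph{compatible} if every class is free or bound.

Regard $\mu\cup\nu$ as a graph on the vertices of $w$, a common pair being a cycle of length $2$. Along a cycle $C$ of this graph, all edges of $w$ of type $j$ lie in one class $F_j(C)$, so $\Delta_C$ makes sense. For compatible foldings define $g_F$ by
\begin{equation}\label{eq:genus}
2-2g_F=s_F-e_F+c_F+\begin{cases}0&\text{if $F$ is free,}\\1&\text{if $F$ is bound.}\end{cases}
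\end{equation}
Here $s_F$ counts the strands of $w_\mu$ and of $w_\nu$ in $F$, $e_F$ counts the edges of $w$ in $F$, and $c_F$ counts the cycles $C$ such that $F$ is one of the $F_j(C)$. We shall see that $g_F$ is the genus of a surface. Set $x_F=0$ for bound classes, and
\[
\Pi_{\mu,\nu}=\prod_F(-3x_F^2)^{g_F}\prod_C\Delta_C\ \in\ \ZZ[x_F:F\text{ free}]/(x_F^3).
\]
If $\mu$ and $\nu$ are not compatible, set $\Pi_{\mu,\nu}=0$.

\begin{dfn}\label{dfn:N}
The rows and columns of $M_d(w,u)$ are indexed by the dotted foldings onto $u$ of degrees $d$ and $-d$ respectively. The entry at $(\mu,\delta),(\nu,\delta')$ is $\tau(x^\delta x^{\delta'}\Pi_{\mu,\nu})$, where each dot contributes the variable of its class.

Let $N(w,u)$ be the greatest common divisor of all coefficients of all the $\Pi_{\mu,\nu}$, or equivalently of all entries of all the $M_d(w,u)$. Let $N(w)$ be the greatest common divisor of the $N(w,u)$ with $u\neq w$. An empty family has greatest common divisor $0$.
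\end{dfn}

\begin{req}
Let $w$ be the web of \cite{KK}, a hexagon surrounded by six hexagons. Pair the two ends of each of the six radial edges and of each of the six outermost edges. This folding $\mu$ is onto six caps and has degree $0$. Up to sign, $\tau(\Pi_{\mu,\mu})$ is the coefficient of $\prod y_i^2$ in $\prod_{i\in\ZZ/6}y_i(y_i-y_{i+1})$, which is $2$.
\end{req}

\subsection{Combinatorics on non-elliptic webs}
Let $u$ be non-elliptic and let $\rho$ be the graph distance in $D(u)$. This complex is simplicial, because a non-elliptic web with two ends is an arc. It is simply connected, and its links are unions of paths or cycles of length at least $6$. It is therefore systolic, and the projection lemma \cite[\S7]{JS} gives the following.
\begin{quote}
(P) Let $\sigma$ be a vertex or an edge, and let $\sigma'$ be a simplex whose vertices are all at distance $r\geq1$ from $\sigma$. The vertices at distance $r-1$ from $\sigma$ which span a simplex with $\sigma'$ form a non-empty simplex.
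\end{quote}

A step along an edge \emph{ascends} for $\sigma$ if it increases the distance to $\sigma$. Let $v$ be a face not in $\sigma$. By (P), the neighbours of $v$ closer to $\sigma$ form a simplex, and every other non-ascending neighbour is next to one of them around $v$. As $v$ has at least six neighbours, two consecutive steps out of $v$ ascend. Moreover the step opposite to a closer neighbour ascends.

A \emph{ray} is a path which starts at a face, leaves each further face opposite to where it entered, and stops at the first outer region. Once a step of a ray ascends for $\sigma$, all later steps do. In particular a ray moves away from its origin, so it does stop.

For a boundary interval $b$, identified with its outer region, and an edge $e$ of $u$, put
\[
c_b(e)=\rho(b,\text{left of }e)-\rho(b,\text{right of }e).
\]

\begin{lem}\label{lem:unique}
The map $c_b$ is a colouring, and no other colouring of $u$ has the same colours on the boundary.
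\end{lem}
\begin{proof}
The three values at a vertex have sum $0$. They are not all zero, by (P), because $D(u)$ has no tetrahedron. So $c_b$ is a colouring.

Any colouring is the difference function of a function $h$ on regions with $h(b)=0$, and $h\leq\rho(b,\cdot)$. An ascending ray shows that every face lies on a geodesic from $b$ to an outer region. If equality holds at the end of this geodesic, it holds all along.
\end{proof}

Khovanov and Kuperberg \cite[\S5]{KK} prove that, for fixed $\epsilon$ and $b$, a non-elliptic web is determined by the distances from $b$ to the other boundary intervals. We thus get a partial order on non-elliptic $\epsilon$-webs by writing $u\leq_bv$ when each of these distances is at most as large in $u$ as in $v$. We now let $b$ vary.

\begin{lem}\label{lem:separate}
If $c_b(e)=c_b(e')$ for every boundary interval $b$, then $e=e'$.
\end{lem}
\begin{proof}
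Let $x,y$ be the regions on the right and on the left of $e$, and put $\gamma=\rho(\cdot,y)-\rho(\cdot,x)$. Define $x',y',\gamma'$ in the same way for $e'$. The functions $\gamma$ and $\gamma'$ agree on outer regions. We claim that $\gamma(y')=-1$. This is clear if $y'$ is outer, so suppose that it is a face.

Consider the ray from $y'$ through a neighbour $n$. All its steps ascend for $y'$. All steps after the first ascend for $x'$: this is immediate unless $n$ is adjacent to $x'$, and in that case the neighbour of $n$ opposite to $y'$ is not next to $x'$. So at the end of the ray we have $\gamma=\gamma'=\gamma'(n)$. Now only one neighbour of $y'$ has $\gamma'=1$, and no two consecutive neighbours have $\gamma'=0$.

If $\gamma(y')=1$, two rays from $y'$ ascend for $y$, and $\gamma$ stays equal to $1$ along them. If $\gamma(y')=0$, two consecutive rays ascend for the edge $xy$, and $\gamma$ stays equal to $0$ along them. Both cases are impossible, which proves the claim.

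By symmetry $\gamma(x')=1$, $\gamma'(y)=-1$ and $\gamma'(x)=1$. Hence, for some $r$,
\[
\rho(x,x')=\rho(y,y')=r,\qquad\rho(x,y')=\rho(y,x')=r+1.
\]
If $r\geq1$, then (P) gives a common neighbour of $x'$ and $y'$ at distance $r-1$ from $x$ or from $y$. This contradicts the second pair of equalities. So $r=0$ and $e=e'$.
\end{proof}

\section{Idempotents from foldings}

\subsection{A deformation}
We use a one-parameter case of the deformation of Mackaay and Vaz \cite{MV}. The sum over colourings below is of the kind used in \cite{RW}. We give the argument because we need it for pre-foams.

Let $t$ have degree $2$ and put $\pi(x)=x^3-t^2x$. Define $\F_t(\Sigma)\in\ZZ[t]$ by formula \eqref{eq:eval}, with $-\pi'(x_F)$ in place of $-3x_F^2$, reducing modulo the $\pi(x_F)$ before applying $\tau$. For a closed web $\Gamma$, let $\F_t(\Gamma)$ be the $\ZZ[t]$-module spanned by the pre-foams bounding $\Gamma$, modulo the kernel of the gluing pairing. A colouring of a pre-foam assigns $-1$, $0$ or $1$ to each facet, with three different values along each singular curve.

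\begin{lem}\label{lem:deform}
The module $\F_t(\Gamma)$ is free, and $\F_t(\Gamma)/t\F_t(\Gamma)=\F(\Gamma)$. Over $\QQ(t)$ it is a direct sum of lines indexed by the colourings $c$ of $\Gamma$, and a dot on an edge $e$ acts on the line $c$ by $c(e)t$. A pre-foam has no component on the line $c$ unless $c$ extends to it.
\end{lem}
\begin{proof}
Choose square roots $z_j$ of $-\pi'(jt)$ for $j=-1,0,1$. Lagrange interpolation gives $\tau(a)=\sum_ja(jt)z_j^{-2}$, and we have $\Delta(-t,0,t)=\pm z_{-1}z_0z_1$. Therefore
\[
\F_t(\Sigma)=\sum_c\ \prod_F(c(F)t)^{\delta_F}z_{c(F)}^{-\chi(F)}\prod_C\operatorname{sgn}_c(C).
\]
The sum is over the colourings of $\Sigma$, and the sign of $C$ depends only on the bijection from types to colours along $C$.

Suppose that $\Sigma$ is glued from $f$ and $g$ along $\Gamma$, and fix the colouring on $\Gamma$. Euler characteristics are additive, up to a term which depends only on this colouring. The singular arcs of sign $-1$ in $f$ and in $g$ give two bijections from a fixed set of sources to a fixed set of sinks. The parity of the number of circles they form is determined by the product of their signatures. Consequently
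\[
\F_t(\Sigma)=\sum_cA_c(f)B_c(g),
\]
where $c$ now runs through the colourings of $\Gamma$. The factor $A_c(f)$ vanishes unless $c$ extends to $f$, and a dot on $e$ multiplies it by $c(e)t$. In particular the rank of the pairing is at most the number of colourings of $\Gamma$, which is the rank of $\F(\Gamma)$.

Take a basis of foams of $\F(\Gamma)$. Its Gram determinant for $\F_t$ is homogeneous and equals $\pm1$ at $t=0$, so it equals $\pm1$. These foams thus span an orthogonal direct summand of full rank, and they form a basis of $\F_t(\Gamma)$. Since the forms $A_c$ separate elements and their number is the rank, they form a basis of the dual space. The remaining assertions follow.
\end{proof}

From now on, pre-foams between $\epsilon$-webs are morphisms, composed by gluing. They satisfy the surgery relation, because the evaluation \eqref{eq:eval} does.

Let $u$ be non-elliptic. The lemma gives one idempotent $1_c$ in $\F_t(\bar uu)\otimes\QQ(t)$ for each colouring $c$ of $u$. By lemma \ref{lem:unique}, the idempotent $1_{c_b}$ is central and spans an ideal. The action on this ideal is a homomorphism $\F_t(\bar uu)\to\QQ(t)$ which respects degrees. Its values are integral over $\ZZ[t]$, so they lie in $\ZZ[t]$. Setting $t=0$ gives a ring homomorphism
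\[
\omega_u^b\colon\End(u)\to\ZZ.
\]
It vanishes in non-zero degrees. It also vanishes on every pre-foam which has no colouring equal to $c_b$ at both ends.

\subsection{The indecomposable projective modules}

\begin{lem}\label{lem:peel}
For $u$ non-elliptic, $\End(u)$ is spanned by dotted identity foams and by morphisms which factor through webs with fewer vertices.
\end{lem}
\begin{proof}
We use induction on the number of edges. If $u$ is not empty, it has a $\cap$, a $\lambda$ or an $H$ next to the boundary \cite{KK}. Let $u'$ be the web left after removing this piece. The piece and its mirror image form a circle, a digon or a square in $\bar uu$, and we use the corresponding decomposition of $\F(\bar uu)$.

In the first two cases, $\End(u)$ is spanned by endomorphisms of $u'$ glued to a dotted identity of the piece. In the last case, one summand consists of the endomorphisms of $u'$ glued to the identity of $H$. The other consists of morphisms which factor through the web obtained by unzipping the bar of $H$. That web has a cap in place of $H$, and two vertices fewer.
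\end{proof}

In characteristic zero, the number of simple modules in the next proposition is known from \cite{MPT,R3}. For a simple $K^\epsilon$-module $L$, write $L(v)=\Hom_{K^\epsilon}(P_v,L)$, ignoring gradings. Recall that $L\mapsto L(v)$ is a bijection from the simple modules with $L(v)\neq0$ to the simple modules over $\End(v)\otimes\Bbbk$.

\begin{prop}\label{prop:simples}
The homomorphism $\omega_u=\omega^b_u$ does not depend on $b$. Let $L_u$ be the simple $K^\epsilon$-module such that $L_u(u)$ is the line with character $\omega_u$. The $L_u$ are pairwise non-isomorphic, and they are all the simple modules. If $L_u(v)\neq0$ for a web $v$, then the distance between any two boundary intervals is at most as large in $u$ as in $v$.
\end{prop}
\begin{proof}
Given a simple module $L$, choose a non-elliptic web $u$ with $L(u)\neq0$ and with as few vertices as possible. Dots are nilpotent and commute, so lemma \ref{lem:peel} leaves only one possibility for $L(u)$. Hence there are at most as many simple modules as non-elliptic webs.

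Fix $b$, and let $L^b_u$ correspond to $\omega^b_u$. If $L^b_u(v)\neq0$, then $\omega^b_u$ is non-zero on some foam which factors through $v$. So $v$ has a colouring with the same boundary colours as $c_b$. This colouring comes from a function on the regions of $v$ which is bounded by the distance to $b$. This gives the inequality on the distances from $b$. For $v$ non-elliptic it reads $u\leq_bv$. It follows that the $L^b_u$ are distinct, and so they exhaust the simple modules.

For another interval $b'$ we get $L_u^{b'}\simeq L^b_{\sigma(u)}$, where $\sigma$ is a permutation with $\sigma(u)\leq_bu$ for all $u$. Such a permutation is the identity. Taking $\Bbbk=\QQ$ gives $\omega_u^{b'}=\omega_u^b$.
\end{proof}

We let $Q_u$ be the graded indecomposable factor of $P_u$ with top $L_u$. It occurs exactly once in $P_u$, even up to shifts, because $L_u(u)$ is a line.

\subsection{Rigidity of the identity foam}
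Robert \cite{R2} studies the reduced foams which are equivalent to a multiple of the identity. The following statement needs only that a foam acts non-trivially on $L_u(u)$.

\begin{prop}\label{prop:rigid}
Let $u$ be non-elliptic and let $\Phi\colon u\to u$ be a single pre-foam with $\omega_u(\Phi)\neq0$. Then each singular arc joins the two copies of a vertex of $u$, no facet contains copies of two different edges of $u$, and
\[
\Phi=\omega_u(\Phi)\,\id_u.
\]
\end{prop}
\begin{proof}
For \emph{every} $b$ we have $\omega^b_u(\Phi)\neq0$, so $\Phi$ has a colouring equal to $c_b$ at both ends. By lemma \ref{lem:separate}, two edges on one facet are copies of the same edge of $u$. The two ends of a singular arc are therefore vertices with the same three edges. As $u$ has no digon, they are the two copies of one vertex.

So the boundary components of the facets are the singular circles and the rectangles $\partial(e\times[0,1])$, for $e$ an edge of $u$. Perform a surgery along a curve parallel to each rectangle. Every resulting term is a dotted identity foam together with a closed pre-foam. Thus $\Phi$ is an integral combination of dotted identities. Its degree is $0$, so it is a scalar, and this scalar is $\omega_u(\Phi)$.
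\end{proof}

A dotted folding $(\mu,\delta)$ of $w$ onto $u$ gives a pre-foam $f_{\mu,\delta}\colon u\to w$. It has one singular arc for each pair of $\mu$, and one from each vertex of $u$ to the corresponding unpaired vertex of $w$. It has one disc for each strand, and $\delta$ gives the dots. Counting cells shows that its degree is the degree of $(\mu,\delta)$.

\begin{lem}\label{lem:form}
Let $u$ and $w$ be non-elliptic. Modulo the kernel of the form $(f,g)\mapsto\omega_u(\bar gf)$, the $f_{\mu,\delta}$ span $\Hom(u,w)$. Moreover
\[
\omega_u(\bar{f_{\nu,\delta'}}\,f_{\mu,\delta})=\tau(x^\delta x^{\delta'}\Pi_{\mu,\nu}).
\]
\end{lem}
\begin{proof}
By surgery, $\Hom(u,w)$ is spanned by pre-foams without singular circles whose facets are discs with at most two dots. Let $f$ be one of them, not in the kernel. By proposition \ref{prop:rigid}, every arc starting on $u$ ends on $w$, and no disc contains two edges of $u$. A disc containing an edge of $u$ has no dot, since $\omega_u$ kills dots. So $f=f_{\mu,\delta}$, where $\mu$ records the arcs with both ends on $w$.

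The facets of $\bar{f_{\nu,\delta'}}f_{\mu,\delta}$ correspond to the classes $F$, and its singular circles to the cycles of $\mu\cup\nu$. If the foldings are not compatible, $\omega_u$ vanishes by proposition \ref{prop:rigid}. Suppose that they are compatible. The facet $F$ consists of $s_F$ discs glued along $e_F$ intervals. Its boundary consists of $c_F$ singular circles and, if $F$ is bound, one rectangle. So its genus is given by \eqref{eq:genus}. Applying $\tau$ to the free variables in \eqref{eq:eval} leaves a polynomial in the bound variables, which are dots on the identity of $u$. The map $\omega_u$ sets them to zero.
\end{proof}

\section{Characterisation of indecomposable web-modules}

\subsection{Proof of theorem \ref{thm:main}}
The map $\omega_u$ restricts to the residue map of the local ring $\End(Q_u)$. Hence the multiplicity of $Q_u\{d\}$ in $P_w$ is the rank over $\Bbbk$ of the pairing $(f,g)\mapsto\omega_u(gf)$, where $f\colon u\to w$ has degree $d$ and $g\colon w\to u$ has degree $-d$. With lemma \ref{lem:form} this gives (2).

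If the rank is not zero, then by bilinearity there are single foams $f$ and $g$ of these degrees with $\lambda=\omega_u(gf)\neq0$ in $\Bbbk$. Proposition \ref{prop:rigid} gives $gf=\lambda\,\id_u$. So $\lambda^{-1}fg$ is an idempotent with image $P_u\{d\}$, which proves (1).

For non-elliptic webs, write $u\preceq w$ if a shift of $Q_u$ is a direct factor of $P_w$. By (2) this means that $N(w,u)\neq0$ in $\Bbbk$. The relation is transitive by (1), and it is antisymmetric because it implies $u\leq_bw$. Since $Q_w$ occurs once in $P_w$, this module is indecomposable exactly when $w$ is minimal, that is, when $N(w)=0$ in $\Bbbk$. If $w$ is not minimal, we apply (1) to a minimal $u\preceq w$. Finally, the module of an elliptic web is a sum of at least two shifted modules of non-elliptic webs. This proves (3). \qed

\medskip
In characteristic zero the indecomposable projective modules correspond to the dual canonical basis \cite{MPT}, so the proof also gives the following.

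\begin{cor}
The relation ``the dual canonical vector indexed by $u$ occurs in the expansion of $w$'' is a partial order on non-elliptic $\epsilon$-webs.
\end{cor}

\subsection{An upper bound for $N(w)$}

\begin{lem}\label{lem:nice}
A red graph of level $k\geq0$ contains a nice one of level at least $k$. An exact red graph contains a nice exact one with the same number of fitting orientations.
\end{lem}
\begin{proof}
Delete, one at a time, vertices with $\deg_Gf\leq m_f-2$. The level does not decrease. The graph never becomes empty, since a single vertex has negative level. In the exact case all edges at $f$ are outgoing in every fitting orientation, so $\lambda_G$ does not change.
\end{proof}

\begin{proof}[Proof of the first part of theorem \ref{thm:size}]
If $\kup{\bar ww}$ is monic of degree $l$, then $\End(w)$ has rank one in degree $0$. So $P_w$ is indecomposable over $\QQ$, and $N(w)=0$.

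Otherwise, theorem \ref{thm:robert} and lemma \ref{lem:nice} give a nice exact red graph $G$. Passing to a component, we take it connected. Reducing circles, digons and squares in $w_G$ gives a non-elliptic web $u\neq w$ which splits off $w_G$ over $\ZZ$. So $N(w,u)$, and hence $N(w)$, divides $\lambda_G$. Two fitting orientations differ on a subgraph in which all degrees are even. Therefore $\lambda_G\leq2^r$, where
\[
r=\#E(G)-\#V(G)+1=1+\sum_{f\in V(G)}(m_f-3).
\]

To bound $r$, repeat the following operations as long as possible: discard the components of the web which do not carry $G$; remove a $\lambda$; remove an $H$ whose bar does not border a face of $G$. They preserve $G$ and do not increase $l$. In the final web, every outer region $b$ has $n_b\geq2$ trivalent vertices. If $n_b=2$, the region across the bar belongs to $G$. Two consecutive outer regions cannot both have $n_b=2$, since this face of $G$ would then lie in three triangles whose other vertices are outer. Euler's formula now gives
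\[
\sum_{\text{faces }f}(2m_f-6)=\sum_{\text{outer }b}(3-n_b)-6\leq\frac l2-6.
\]
All terms on the left are non-negative, so $r\leq l/4-2$.
\end{proof}

\subsection{Webs with prescribed $N(w)$}
Let $\Gamma$ be a connected bipartite graph in the disc, which meets the circle only at some leaves, called \emph{tips}. Put a \emph{cone vertex} in each complementary component, on the circle if the component meets it, and join it to the vertices around that component. This gives the dual complex of a web, which has an $H$ at each tip. A vertex of $\Gamma$ is \emph{plain} if it has degree $3$ and one of its neighbours is a tip.

\begin{lem}\label{lem:plain}
A cone vertex with four consecutive plain neighbours lies in no nice red graph.
\end{lem}
\begin{proof}
Suppose that this vertex $f$ lies in a nice red graph $G$. The other faces adjacent to a plain neighbour $p$ form triangles with $p$ and $f$. So $p$ would have degree $1$ in $G$, and hence $p\notin G$. Then three triangles at $f$ contain no other vertex of $G$, a contradiction.
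\end{proof}

For a rooted tree $T$ with branches $T_1,\dots,T_j$ at the root, put $\phi(T)=1+\prod\phi(T_i)$. A single node has $\phi=2$. Adding a leaf at the root doubles $\phi-1$, and adding a new root above the old one increases $\phi-1$ by one. Using the binary expansion of $N-1$, we find for each $N\geq2$ a tree with $\phi(T)=N$ and with $n\leq1+2\log_2N$ nodes.

Suppose that $n\geq2$. For a node with $j$ neighbours take a polygon with $2j+4$ vertices: four consecutive ones, followed by the ends of $j$ disjoint sides called \emph{chords}. Glue these polygons along their chords according to $T$. This gives a bipartite outerplanar graph $G_T$ with $n-1$ disjoint chords. For a node $s$ other than the root, the polygons of $s$ and of its descendants form a \emph{block}. The clockwise outer cycle enters this block at one end $a_s$ of a chord and leaves it at the other end $b_s$.

Attach a tip to each vertex of degree $2$ and to each $b_s$. Call the resulting graph $\Gamma$ and its web $w$. There are $5n-1$ tips, so $l=10n-2$. If $n=1$, we take for $G_T$ a hexagon with a tip at each vertex, so $l=12$. In both cases $w$ is non-elliptic, the faces $b_s$ are octagons, and the other faces in $G_T$ are hexagons. The next proposition completes the proof of theorem \ref{thm:size}.

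\begin{prop}
For this web, $N(w)=\phi(T)$.
\end{prop}
\begin{proof}
\emph{Step 1: $G=G_T$ is exact and $\lambda_G=\phi(T)$.} In a fitting orientation each $b_s$ has two outgoing edges and every other vertex has one. Counting the edges in a block shows that exactly one of the two edges which attach it is outgoing. So a block behaves in its parent polygon like a single vertex.

If the incoming edge arrives at $b_s$, both paths around the polygon of $s$ run from $b_s$ to $a_s$. The block of each child $s'$ is then entered at $b_{s'}$, and by induction there is one such orientation. If the incoming edge arrives at $a_s$, the polygon of $s$, with the blocks of its children contracted, is a directed cycle. The anticlockwise direction gives one orientation. The clockwise one enters every child block at $a_{s'}$. This is the recursion defining $\phi$, and the same two choices arise at the root.

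\emph{Step 2: $G$ is the only nice red graph of non-negative level.} By lemma \ref{lem:plain}, such a graph $G'$ lies in $G$. Since $G'$ is induced and $G$ is outerplanar,
\[
I(G')=\#\{\text{polygons in }G'\}-\#\{\text{components of }G'\}-\#\{s:b_s\in G'\}.
\]
The polygon of $s$ contains $b_s$. So $I(G')\geq0$ forces $G'$ to contain the root polygon, and the polygon of $s$ whenever $b_s\in G'$. Each polygon contains the vertices $b_{s'}$ of its children, so $G'=G$.

\emph{Step 3: if $u\neq w$ and $N(w,u)\neq0$, then $u=w_G$.} Here $w_G$ consists of one cap at each tip. We work over $\QQ$ and fix a tip. Let $w'$ be obtained by removing its $H$, and $v$ by unzipping the bar of this $H$. A red graph of $w'$ is a red graph of $w$ which misses a vertex of $G$. By step 2 and lemma \ref{lem:nice}, it is not exact. So theorem \ref{thm:robert} shows that $\End(w')\otimes\QQ$ is local.

By the proof of lemma \ref{lem:peel}, this local ring surjects onto the quotient of $\End(w)\otimes\QQ$ by the morphisms which factor through $v$. The character $\omega_w$ kills these morphisms, by proposition \ref{prop:rigid}. So $L_w(w)$ is the only simple module which they kill. As $L_u(w)\neq0$, we get $L_u(v)\neq0$. The intervals before and after the cap of $v$ are at distance $0$ in $v$, hence in $u$ by proposition \ref{prop:simples}. Thus $u$ has a cap at this tip.

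\emph{Step 4: $\kup{\bar{w_G}w}$ is monic of degree $l$.} This closed web is dual to the triangulation of the sphere obtained by coning off all faces of the plane graph $\Gamma$. Under this construction a single edge has bracket $[2][3]$. A leaf, or a face of length $2$, gives a digon. A vertex of degree $2$ gives a square, whose reductions delete the vertex or contract its two edges. So gluing a polygon with $2m$ sides along an edge multiplies the bracket by $\beta_m$, where
\[
\beta_1=[2],\qquad\beta_m=[2]^{2m-3}+\beta_{m-1}.
\]
For $m\geq3$ this is monic of degree $2m-3$. We start from an edge, glue the polygons one by one, and add the $l/2$ tips. The bracket is monic of degree $3+\sum(2m-3)+l/2$. This equals $l$, since $\sum2m$ is $8n-4$ for $n\geq2$ and $6$ for $n=1$.

\emph{Step 5.} By step 4, $\Hom(w_G,w)$ is zero in negative degrees and has rank one in degree $0$. Seen as a foam bounding $\bar{w_G}w$, the foam $i_G$ consists of a cup for each vertex of $\Gamma$ and a zip for each edge. As in step 4, $\Gamma$ can be built by adding vertices with one or two edges at a time. So $i_G$ is a cup followed by digon moves and square moves. These are split injections over $\ZZ$, so $i_G$ generates the part of degree $0$. Therefore
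\[
N(w)=N(w,w_G)=|\omega_{w_G}(p_Gi_G)|=\lambda_G=\phi(T).\qedhere
\]
\end{proof}

\subsection{Proof of theorem \ref{thm:two}}
Take vertices $o$ and $v_i,k_i,s_i$ for $i\in\ZZ/20$. Let $D_0$ be the disc formed by the triangles
\[
A_i=ov_iv_{i+1},\quad B_i=v_iv_{i+1}s_i,\quad C_i=v_ik_is_i,\quad C_i'=v_ik_is_{i-1}.
\]
Call $k_i$ \emph{heavy} if $i\equiv2,3\pmod4$, and \emph{light} otherwise.

For each odd $i$, join $k_i$ and $k_{i+1}$ outside $D_0$ by a \emph{bridge} passing over $s_i$. It consists of a path $p_0,\dots,p_{12}$ from the light vertex to the heavy one and, on its outer side, a second path from $p_{10}$ to $p_{11}$ with four inner vertices. We call the resulting $6$-cycle the \emph{ear}. Attach a tip to these four vertices and to each $p_j$ with $j\neq0,5,10$.

From each $s_i$ draw a dashed line to the boundary circle, passing through $p_5$ if $i$ is odd. Put a cone vertex in each component outside $D_0$, and replace each dashed segment by an edge between the two cone vertices which it separates. All inner vertices of this triangulation have even degree at least $6$, so it is dual to a non-elliptic web $w$. Apart from $o$ and the cone vertices, the faces are hexagons, except for the octagons $p_{11}$ and $p_{12}$.

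\subsubsection*{The levels}
Let $G$ be a nice red graph. The proof of lemma \ref{lem:plain} shows that it contains no cone vertex. Let $S$ be its part in the annulus spanned by the $v_i,k_i,s_i$. Then $I(G)$ is the sum of the following contributions.
\begin{itemize}
\item The graph $S$ contributes $\#E(S)-\#V(S)\leq0$. Indeed $S$ is induced and has no triangle, and all vertices of the annulus lie on its boundary. So $S$ has at most one cycle, and this cycle goes around the annulus.
\item A bridge contributes the number of its edges in $G$, minus the number of its vertices in $G$ other than $p_0,p_{12}$, minus the number of its octagons in $G$. This is $0$ if the whole bridge lies in $G$. Otherwise, after identifying $p_0$ with $p_{12}$, there is at most one cycle, and it contains $p_{11}$. The contribution is then at most $0$, and at most $-1$ if $p_{12}\in G$.
\item If $o\in G$, it contributes $\deg_Go-8\leq2$.
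\end{itemize}

Suppose that $o\in G$. All the triangles $A_i$ but at most two contain exactly one other vertex of $G$. Looking at the five triples $A_{4j+1},A_{4j+2},A_{4j+3}$, we find three heavy vertices $k_i$ with $v_{i\pm1}\in G$ and $v_i\notin G$. If one of $s_{i-1},k_i,s_i$ is not in $G$, an edge from $v_i$ cuts the annulus and avoids $S$. If all three are in $G$, then $k_{i\pm1}\notin G$, and the bridge at $k_i$ contributes at most $-1$. With $r\geq1$ such cuts, $S$ is a forest with at least $r$ components. In all cases $I(G)\leq2-3<0$.

With lemma \ref{lem:nice}, this shows that no red graph has positive level, and that no nice exact red graph contains $o$.

\subsubsection*{The parities}
By lemma \ref{lem:nice} it is enough to consider a nice exact red graph $G$. Take a fitting orientation, and suppose that an edge $p_0p_1$ points to $p_1$. Then the path is directed up to $p_{10}$. Whichever edge leaves $p_{10}$, the prescribed numbers of outgoing edges force the ear to be a directed cycle.

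Suppose now that no ear is a directed cycle. Then every vertex of $S$ has an outgoing edge in $S$. Also $S$ is not empty, since $G$ has a directed cycle. So the cycle of $S$ exists and is directed.

Thus every fitting orientation directs one cycle in a fixed list of disjoint cycles: the ears in $G$ and the cycle of $S$. Reversing the first directed cycle of the list is an involution without fixed points. Hence $\lambda_G$ is even.

\subsubsection*{A direct factor}
Let $E_i$ and $E'_i$ be the triangles outside $D_0$ on the edges $k_is_i$ and $k_is_{i-1}$, and let $Z_i$ be the remaining triangle at $s_i$. We define two foldings. Both pair the two triangles on each edge of a bridge and on each edge to a tip, and both pair the two remaining triangles at each $p_5$. Their other pairs are
\[
\mu:\ \{B_i,Z_i\},\ \{C_i,E_i\},\ \{C_i',E_i'\};\qquad
\nu:\ \{A_i,B_i\},\ \{C_i,C_i'\},\ \{E_i,E_i'\}.
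\]
Both are onto the web $u$ made of a $20$-gon with its legs and of one cap at each tip. They are compatible, and the free classes are the following:
\begin{itemize}
\item each edge of a bridge and each edge to a tip, on its own;
\item the pairs $\{k_is_{i-1},k_is_i\}$;
\item for each vertex $p\neq p_5$ of a bridge, the edges from $p$ to cone vertices, together with $k_iv_i$ if $p=k_i$; we call its variable $y_p$;
\item two such classes at each $p_5$, one on each side of the dashed line, with variables $y$ and $y'$.
\end{itemize}
The cycles of $\mu\cup\nu$ are the common pairs and the cycles $C_iE_iE'_iC'_i$. Formula \eqref{eq:genus} gives $g_F=0$ for every class. Apply $\tau$ to the variables of the first two kinds. Up to sign, $\Pi_{\mu,\nu}$ becomes the product, over the bridges, of
\[
y_{p_0}\,y_{p_{12}}\;yy'(y-y')\prod_{p\text{ with a tip}}y_p\prod_{\text{edges }pp'}(y_p-y_{p'}),
\]
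where $y_{p_5}$ means $y$ on the edge $p_4p_5$ and $y'$ on the edge $p_5p_6$.

We need the coefficient of the product of the squares of all variables. The variable $y_{p_{12}}$ is already squared, so the edge $p_{11}p_{12}$ must supply $y_{p_{11}}$. This forces the choice on the next edges, along both sides of the ear and then back to $p_0$. Exactly one term remains, so $\tau(\Pi_{\mu,\nu})=\pm1$. Hence $N(w)=1$, and theorem \ref{thm:main} shows that $P_w$ is decomposable over every field. \qed

\begin{req}
The upper bound of theorem \ref{thm:size} is attained for $l=12$, but we have not determined the exact rate of growth. We do not know whether theorem \ref{thm:two} has an analogue for odd primes. Nor do we know whether, in characteristic zero, the order $\preceq$ is generated by reductions along red graphs and removals of circles, digons and squares.
\end{req}

\begin{thebibliography}{GLTV}
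\bibitem[BT]{BT} J.~Baine and D.~Tubbenhauer, \emph{Torsion proliferation}, arXiv:2609.31781.
\bibitem[GLTV]{GLTV} T.~Goertzen, A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, \emph{Webs and exponentially large mu-coefficients}, arXiv:2610.34982.
\bibitem[JS]{JS} T.~Januszkiewicz and J.~\'Swi\c{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. IH\'ES 104 (2006), 1--85.
\bibitem[JMW]{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014), 1169--1212.
\bibitem[Kh]{Kh} M.~Khovanov, \emph{sl(3) link homology}, Algebr. Geom. Topol. 4 (2004), 1045--1081.
\bibitem[KK]{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for sl(3) are not dual canonical}, Pacific J. Math. 188 (1999), 129--153.
\bibitem[Ku]{Ku} G.~Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996), 109--151.
\bibitem[MPT]{MPT} M.~Mackaay, W.~Pan and D.~Tubbenhauer, \emph{The $\mathfrak{sl}_3$-web algebra}, Math. Z. 277 (2014), 401--479.
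\bibitem[MV]{MV} M.~Mackaay and P.~Vaz, \emph{The universal $sl_3$-link homology}, Algebr. Geom. Topol. 7 (2007), 1135--1169.
\bibitem[MN]{MN} S.~Morrison and A.~Nieh, \emph{On Khovanov's cobordism theory for $\mathfrak{su}_3$ knot homology}, J. Knot Theory Ramifications 17 (2008), 1121--1173.
\bibitem[R1]{R1} L.-H.~Robert, \emph{A large family of indecomposable projective modules for the Khovanov--Kuperberg algebra of $sl_3$-webs}, arXiv:1207.6287.
\bibitem[R2]{R2} L.-H.~Robert, \emph{A characterization of indecomposable web modules over Khovanov--Kuperberg algebras}, Algebr. Geom. Topol. 15 (2015), 1303--1362; arXiv:1309.2793.
\bibitem[R3]{R3} L.-H.~Robert, \emph{Grothendieck groups of the Khovanov--Kuperberg algebras}, arXiv:1312.1122.
\bibitem[RW]{RW} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. 11 (2020), 411--487.
\bibitem[T]{T} D.~Tubbenhauer, \emph{$\mathfrak{sl}_3$-web bases, intermediate crystal bases and categorification}, J. Algebraic Combin. 40 (2014), 1001--1076.
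\bibitem[W]{W} G.~Williamson, \emph{Schubert calculus and torsion explosion}, with a joint appendix with A.~Kontorovich and P.~J.~McNamara, J. Amer. Math. Soc. 30 (2017), 1023--1046.
\end{thebibliography}
\end{document}
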